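\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}

\title[Upper tails for eigenvalues of random regular graphs]{The upper tail problem for the extreme eigenvalues of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

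\begin{abstract}
Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of a uniformly random $d$-regular graph on $n$ vertices. In the whole range $1\ll d\ll n$ we determine the logarithmic asymptotics of the probability that this graph fails to be almost Ramanujan. For every fixed $\theta>1$, the events $\lambda_2\geq(\theta+1/\theta)\sqrt d$ and $\lambda_n\leq-(\theta+1/\theta)\sqrt d$ have probabilities $(d/n)^{(\theta^2/2+o(1))d}$ and $(d/n)^{(\theta^2+o(1))d}$, respectively. We also find the joint upper tail of the top eigenvalues, and show that a large second eigenvalue is typically accompanied by a near-clique. The proof adapts an idea from Cohen Antonir's work on induced $4$-cycles: the graphs responsible for a rare event may be very numerous, but their number is controlled by their number of vertices.
\end{abstract}

\maketitle

\section{Introduction}

Random regular graphs are nearly optimal expanders, and their spectral gap has been studied for four decades. Let $G_{n,d}$ be a uniformly random simple $d$-regular graph on $[n]$, where $nd$ is even, and let $d=\lambda_1\geq\dots\geq\lambda_n$ be its adjacency eigenvalues. For fixed $d\geq3$, Friedman \cite{Fri} proved Alon's conjecture \cite{Alo} that $\max\{\lambda_2,-\lambda_n\}\leq2\sqrt{d-1}+o(1)$ with high probability.

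For growing $d$, the method of Kahn and Szemer\'edi \cite{FKS} was used to prove the bound $O(\sqrt d)$ in successively wider ranges by Broder, Frieze, Suen and Upfal \cite{BFSU}, by Cook, Goldstein and Johnson \cite{CGJ}, and by Tikhomirov and Youssef \cite{TY}. The sharp constant, conjectured by Vu \cite{Vu}, was obtained by Bauerschmidt, Huang, Knowles and Yau \cite{BHKY}, Sarid \cite{Sar} and He \cite{He}. In particular, if $1\ll d\ll n$, then $\lambda_2$ and $-\lambda_n$ are both $(2+o(1))\sqrt d$ with high probability.

This paper concerns the corresponding upper tail problem: how likely is it that one of these eigenvalues exceeds its typical value by a constant factor? For fixed $d$ this probability is polynomial in $n$ and is governed by small dense subgraphs, Friedman's \emph{tangles}. Its exponent was studied, in several models, by Friedman \cite{Fri}, Friedman and Kohler \cite{FK}, and Huang and Yau \cite{HY}. In the permutation model, Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} found how the exponent depends on the size of the outlier. These results treat $d$ as a constant.

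For growing degree, the known large deviation results are of two kinds. Upper tails of subgraph counts in $G_{n,d}$ were found by Bhattacharya and Dembo \cite{BD}, Gunby \cite{Gun}, and Basak and Karmakar \cite{BK}. The deviations of cycle counts considered there correspond to eigenvalues of order $d$ rather than $\sqrt d$. Upper tails of eigenvalues were found in the binomial random graph $G_{n,p}$, for instance by Bhattacharya and Ganguly \cite{BG} at the scale $np$. The result closest to ours is the following.

\begin{thm}[Augeri and Basak \cite{AB}]\label{thm_AB}
Fix $\theta>1$ and suppose that $n^{-1+\Omega(1)}\leq p\ll1$. Then
\[
-\log\P\bigl(\lambda_2(G_{n,p})\geq(\theta+1/\theta)\sqrt{np}\bigr)=\bigl((1+\theta^2)\log(1+\theta^2)-\theta^2+o(1)\bigr)np.
\]
\end{thm}

Every number larger than $2$ equals $\theta+1/\theta$ for a unique $\theta>1$. The event in Theorem \ref{thm_AB} is caused by one vertex of large degree, which a regular graph cannot have. Our main result solves the problem for $G_{n,d}$, however slowly $d$ and $n/d$ tend to infinity. As far as we know, even the order of magnitude of the exponent was not known in this setting.

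\begin{thm}\label{thm_main}
Suppose that $1\ll d\ll n$.
\begin{enumerate}[label=(\roman*)]
\item For all fixed $k\geq1$ and $\theta_1\geq\dots\geq\theta_k>1$,
\[
\frac{-\log\P\bigl(\lambda_{j+1}\geq(\theta_j+1/\theta_j)\sqrt d\ \text{ for all }j\in[k]\bigr)}{d\log(n/d)}\longrightarrow\frac{\theta_1^2+\dots+\theta_k^2}{2}.
\]
\item For every fixed $\theta>1$,
\[
\frac{-\log\P\bigl(\lambda_n\leq-(\theta+1/\theta)\sqrt d\bigr)}{d\log(n/d)}\longrightarrow\theta^2.
\]
\end{enumerate}
\end{thm}

The lower tails have probability $e^{-\Omega(nd)}$, by Lemma \ref{lem_sc}. Hence $\lambda_2/\sqrt d$ and $-\lambda_n/\sqrt d$ satisfy full large deviation principles with speed $d\log(n/d)$ and rate functions $I$ and $2I$, where
\[
I(x)=\begin{cases}\infty&\text{if }x<2,\\ 0&\text{if }x=2,\\ \frac18\bigl(x+\sqrt{x^2-4}\bigr)^2&\text{if }x>2.\end{cases}
\]
Note that $I(x)\to1/2$ as $x\downarrow2$. Our argument does not use the known bounds on the typical value, so it also gives a new proof that $\max\{\lambda_2,-\lambda_n\}=(2+o(1))\sqrt d$ with high probability when $1\ll d\ll n$. We also describe the conditioned graph.

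\begin{thm}\label{thm_structure}
Fix $\theta>1$ and $\eta>0$, and suppose that $1\ll d\ll n$. Conditioned on $\lambda_2\geq(\theta+1/\theta)\sqrt d$, with probability $1-o(1)$ there is a set $U$ with $\bigl||U|-\theta\sqrt d\bigr|\leq\eta\sqrt d$ that spans at least $(1-\eta)\binom{|U|}2$ edges of $G_{n,d}$.
\end{thm}

Here is an informal explanation of the constants. A small subgraph should create an outlier at $(\theta+1/\theta)\sqrt d$ when its non-backtracking walks grow at the rate $\theta\sqrt d$. A clique on $\theta\sqrt d$ vertices does this with about $\theta^2d/2$ edges. The graph $K_{k,\ell}$ has growth rate $\sqrt{(k-1)(\ell-1)}$ and creates a negative outlier as well; if it is balanced, it needs about $\theta^2d$ edges. Now fix an integer $k>1+\theta^2$ and take $\ell\approx\theta^2d/(k-1)$. Then $K_{k,\ell}$ has about $\theta^2d+\ell$ edges, so each copy of it is much less likely than a balanced one. However, $K_n$ contains $(n/d)^{(1+o(1))\ell}$ copies of it, and this cancels the loss. Thus infinitely many families compete at the optimal rate in (ii), and their sizes cannot be neglected.

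This effect was found by Cohen Antonir \cite{CA} for induced $4$-cycles in $G_{n,p}$, with the same graphs $K_{k,\ell}$; see also \cite{CAHMS}. Following Harel, Mousset and Samotij \cite{HMS}, he reduces the upper tail event to the appearance of a \emph{core}. He then shows that the number of cores is at most $\binom nv$, up to a negligible factor, where $v$ bounds their number of vertices. Finally, he solves an extremal problem that involves both edges and vertices. We follow this plan. In our setting a core $F$ has $O(d)$ edges, and its cost is $e(F)-v(F)$ in units of $\log(n/d)$.

The reduction to cores needs a different argument, because the value $2\sqrt d$ comes from cancellation and the edges are dependent. We extract a core from the large coordinates of an eigenvector, by refining the light and heavy pairs of Kahn and Szemer\'edi so that no constant factor is lost. We control the small coordinates with the first moment of a Gaussian integral. This step is inspired by the spherical integral method of Guionnet and Husson \cite{GH} and by its restriction to delocalised vectors in the work of Cook, Ducatez and Guionnet \cite{CDG}.

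\subsection*{Organisation of the paper}
Section \ref{sec_tools} collects estimates that replace independence in $G_{n,d}$. In Section \ref{sec_cores} we define cores and relate them to sparse vectors. Section \ref{sec_lower} proves the lower bounds on the probabilities in Theorem \ref{thm_main}. In Section \ref{sec_count} we count the cores, and in Section \ref{sec_upper} we prove the matching upper bounds. Section \ref{sec_structure} contains the proof of Theorem \ref{thm_structure}.

\section{Main tools -- switchings and exponential moments}\label{sec_tools}

Throughout, $1\ll d\ll n$ and $n$ is sufficiently large in terms of all fixed parameters. We write $G=G_{n,d}$, let $A$ be its adjacency matrix, and put
\[
p=\frac d{n-1},\qquad W=\frac{A-\E A}{\sqrt d}.
\]
The matrix $W$ has zero diagonal and off-diagonal entries $(A_{uv}-p)/\sqrt d$. Its eigenvalues are $0$ and $(\lambda_i+p)/\sqrt d$ for $2\leq i\leq n$. Since $d\log(1/p)=o(n)$, we have $e^{-cn}\leq p^{\tau d}$ for all fixed $c,\tau>0$.

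We write $|x|$ for the Euclidean norm of a vector. For a symmetric matrix $M$, we write $\|M\|$, $\|M\|_F$ and $\lambda_j(M)$ for its operator norm, its Frobenius norm and its $j$th largest eigenvalue. The adjacency matrix of a graph $\Gamma$ is $A_\Gamma$. The \emph{excess} $\ex(\Gamma)$ is the least number of edges whose removal leaves a forest, so $e(F)-v(F)\leq\ex(\Gamma)$ for all $F\subseteq\Gamma$. Open and closed neighbourhoods are denoted by $N(v)$ and $N[v]$.

The main tool of this section shows that, up to a factor $e^{o(n)}$, linear statistics of $G$ obey the same exponential moment bound as those of $G_{n,p}$.

\begin{prop}\label{prop_mgf}
Fix $C>0$. Suppose that $x\in\R^n$ and the reals $(a_{uv})_{u<v}$ satisfy $|x|^2\leq Cn$ and $|a_{uv}|\leq\min\{1,|x_ux_v|/\sqrt d\}$. Then
\[
\log\E\exp\Bigl(\sqrt d\sum_{u<v}a_{uv}W_{uv}\Bigr)\leq p\sum_{u<v}\Bigl(\frac{a_{uv}^2}2+|a_{uv}|^3\Bigr)+o(n),
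\]
where the error term is uniform in $x$ and $(a_{uv})$.
\end{prop}

By the work of McKay and Wormald \cite{MW1,MW2} and Liebenau and Wormald \cite{LW}, the number of $d$-regular graphs on $[n]$ is
\[
(1+o(1))\sqrt2\,e^{1/4}\bigl(p^p(1-p)^{1-p}\bigr)^{\binom n2}\binom{n-1}d^n.
\]
Each of them has probability $(p^p(1-p)^{1-p})^{\binom n2}$ in $G_{n,p}$. So Stirling's formula gives
\begin{equation}\label{eq_regular}
\P(G_{n,p}\text{ is $d$-regular})=\Theta(1)\cdot\P\bigl(\mathrm{Bin}(n-1,p)=d\bigr)^n=(2\pi d)^{-n/2}e^{o(n)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_mgf}]
Let $G'$ have independent edges with probabilities $q_{uv}=pe^{a_{uv}}/(1-p+pe^{a_{uv}})$. As $G$ is $G_{n,p}$ conditioned to be $d$-regular, the expectation equals
\[
\frac{\P(G'\text{ is $d$-regular})}{\P(G_{n,p}\text{ is $d$-regular})}\prod_{u<v}(1-p+pe^{a_{uv}})e^{-pa_{uv}}.
\]
For $|a|\leq1$ we have $\log(1-p+pe^a)-pa\leq p(e^a-1-a)\leq p(a^2/2+|a|^3)$. By \eqref{eq_regular}, it remains to show that $G'$ is $d$-regular with probability at most $(2\pi d)^{-n/2}e^{o(n)}$.

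Let $U=\{v:x_v^2\leq d^{1/4}\}$ and $m=|U|$, so that $n-m\leq Cnd^{-1/4}$. For $u,v\in U$ we have $|a_{uv}|\leq d^{-1/4}$. Hence $q_{uv}(1-q_{uv})\geq p'$ for some $p'=(1-o(1))p$ that depends only on $n$ and $d$. Once the edges not inside $U$ are exposed, regularity prescribes the degree sequence of $G'[U]$. Fourier inversion and the bound $|1-q+qe^{i\phi}|\leq\exp(-q(1-q)(1-\cos\phi))$ therefore give
\[
\P(G'\text{ is $d$-regular})\leq\E\exp\Bigl(-p'\sum_{\{u,v\}\subseteq U}\bigl(1-\cos(\phi_u+\phi_v)\bigr)\Bigr),
\]
where the $\phi_u$ are independent and uniform on $[-\pi,\pi]$.

Put $c=\sum_{u\in U}\cos\phi_u$. The sum of $\cos(\phi_u+\phi_v)$ over all $(u,v)\in U^2$ is $c^2-(\sum_u\sin\phi_u)^2\leq c^2$, so the sum in the exponent is at least $(m^2-c^2)/2-m$. Let $\eta=d^{-1/2}$. If $|c|\leq(1-\eta)m$, then $(m^2-c^2)/2\geq\eta m^2/2$. Otherwise, $(m^2-c^2)/2\geq(1-\eta)m(m-|c|)$. With $d'=(1-\eta)p'm=(1-o(1))d$, we obtain
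\[
\P(G'\text{ is $d$-regular})\leq e^{p'm}\left(e^{-\eta p'm^2/2}+2\Bigl(\frac1{2\pi}\int_{-\pi}^\pi e^{-d'(1-\cos\phi)}\,d\phi\Bigr)^m\right).
\]
The normalised integral is $(1+o(1))(2\pi d)^{-1/2}$. The required bound follows, since $p'm=o(n)$, $\eta p'm^2\gg n\log d$ and $(n-m)\log d=o(n)$.
\end{proof}

The next lemma is a standard switching estimate.

\begin{lemma}\label{lem_switch}
If $F\subseteq K_n$ and $e(F)\leq nd/8$, then $\P(F\subseteq G)\leq(2p)^{e(F)}$.
\end{lemma}

\begin{proof}
Let $uv\in F$ and $F'=F-uv$. In a $d$-regular graph containing $F$, choose an oriented edge $ab$ outside $F'$ with $a\notin N[u]$ and $b\notin N[v]$, and replace $uv,ab$ by $ua,vb$. There are at least $nd-nd/4-2d(d+1)\geq nd/2$ choices. The result is a $d$-regular graph containing $F'$, and each such graph arises in at most $d^2$ ways. Thus $\P(F\subseteq G)\leq2p\,\P(F'\subseteq G)$, and the lemma follows by induction.
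\end{proof}

We also need the semicircle law $\msc$ with a small failure probability. The argument is that of Tran, Vu and Wang \cite{TVW}.

\begin{lemma}\label{lem_sc}
Fix $\eta>0$ and a continuous function $f$ with $f(u)=O(1+|u|)$. Then $\bigl|\frac1n\tr f(W)-\int f\,d\msc\bigr|\leq\eta$ with probability $1-e^{-\Omega(nd)}$.
\end{lemma}

\begin{proof}
First let $f$ be convex and $1$-Lipschitz, and define $W'$ from $G_{n,p}$ as $W$ was defined from $G$. The semicircle law for $G_{n,p}$ with $np\to\infty$ (see \cite{TVW}) and the bound $\E\tr W'^2\leq n$ show that $\frac1n\tr f(W')\to\int f\,d\msc$ in probability. This quantity is a convex, $\sqrt{2/(nd)}$-Lipschitz function of the edge indicators \cite{GZ}. By Talagrand's inequality \cite{Tal}, it is within $\eta/2$ of its median with probability $1-e^{-\Omega(nd)}$. By \eqref{eq_regular}, conditioning on regularity multiplies the failure probability by only $e^{O(n\log d)}$.

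For general $f$, choose a compactly supported piecewise linear $g$ with $|f(u)-g(u)|\leq\eta(1+u^2)/8$. Such a $g$ is a linear combination of convex $1$-Lipschitz functions, and $\tr W^2\leq n$ always holds. So the first case applies.
\end{proof}

For $\theta>1$ and $t=1/\theta$, define $f_\theta(u)=(1-tu+t^2)^{-1}$ for $|u|\leq2$, and $f_\theta(u)=2f_\theta(\pm2)/|u|$ for $\pm u>2$. This function is positive and continuous, and both $f_\theta(u)$ and $uf_\theta(u)$ are bounded. Moreover,
\begin{equation}\label{eq_integrals}
\int f_\theta\,d\msc=1,\qquad\int uf_\theta(u)\,d\msc=t,\qquad\int\log f_\theta\,d\msc=-\frac{t^2}2.
\end{equation}
The first two identities hold because $(1-tu+t^2)^{-1}=1+tu+\cdots$ is the generating function of the orthonormal polynomials of $\msc$. The third follows from them by differentiating in $t$.

Finally, let $\mathcal N_\delta$ be the set of $x\in n^{-1/2}\mathbb Z^n$ with $|x|\leq2$ and $|\supp x|\leq\delta n$. For such $x$, the integer vector $\sqrt n\,x$ has $\ell^1$-norm at most $m=\lfloor2\sqrt\delta\,n\rfloor$. There are at most $2^m\binom{n+m}m$ such vectors, which proves the following.

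\begin{fact}\label{fact_net}
For every $c>0$ there is $\delta>0$ such that $|\mathcal N_\delta|\leq e^{cn}$.
\end{fact}

\section{From sparse vectors to cores}\label{sec_cores}

In this section we show that, unless $G$ contains an expensive core, its quadratic form on sparse vectors is close to that of a forest with $O(d)$ extra edges. For $\xi\in\R^n$ and $\psi\in[0,\infty)^n$, we write $\xi\preceq\psi$ if $|\xi_v|\leq\psi_v$ for all $v$.

\begin{definition}
The graph $G$ is $(\tau,\eps,\delta)$-tame if, for every $\psi\in[0,\infty)^n$ with $|\psi|\leq1$ and $|\supp\psi|\leq\delta n$, there is a subgraph $\Gamma\subseteq G$ with vertex set $\supp\psi$ such that $\ex(\Gamma)\leq\tau d$ and
\[
\bigl|\xi^\T W\xi-\xi^\T A_\Gamma\xi/\sqrt d\bigr|\leq\eps\qquad\text{for all }\xi\preceq\psi.
\]
\end{definition}

\begin{definition}
Let $L$ be a positive integer. An $L$-core is a graph $F\subseteq K_n$ without isolated vertices whose edges can be covered by at most $L$ boxes $U\times R$, where $U,R\subseteq[n]$ and $|U||R|\leq Ld$.
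\end{definition}

\begin{thm}\label{thm_cores}
For all $\tau>0$ and $\eps\in(0,1)$ there are $\delta>0$ and $L$ such that the following holds with probability at least $1-3p^{\tau d}$. Either $G$ is $(\tau,\eps,\delta)$-tame, or it contains an $L$-core $F$ with $e(F)-v(F)\geq\tau d-L\sqrt d$.
\end{thm}

Fix $\tau$ and $\eps$ and put $C=\max\{32,8\tau\}$. We choose, in this order, a small $\kappa_0\in(0,1)$, a large $\omega_0\geq(C/\kappa_0)^2$, and a small $\delta>0$. Let $\ell$ be the least integer with $2^{\ell+1}-1\geq\delta n$, so that $2^\ell\leq2\delta n$.

A \emph{layering} is a sequence $v_1,\dots,v_{2^{\ell+1}-1}$ of distinct vertices. Its \emph{layers} are $V_i=\{v_k:2^i\leq k<2^{i+1}\}$ for $0\leq i\leq\ell$. For $i\leq j$, the \emph{block} $(i,j)$ is the set of pairs of distinct vertices, one in $V_i$ and the other in $V_j$. To this block we associate the numbers
\[
s=2^i,\qquad r=2^j,\qquad\rho=\sqrt{\frac{ds}r},\qquad\zeta=\sqrt{\frac{sr}d},\qquad\omega=\frac n{\sqrt{dsr}}.
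\]
They satisfy
\begin{equation}\label{eq_identities}
\sqrt{dsr}=\rho r=\zeta d=ds/\rho,\qquad n/r=\omega\rho,\qquad n/d=\omega\zeta.
\end{equation}
A block, and each pair in it, is \emph{heavy} if $\omega\geq\omega_0$ and \emph{light} otherwise.

Let $uv$ be an edge of $G$ with $u$ preceding $v$ in the layering. It is a \emph{tree edge} if $u$ is the first neighbour of $v$ in the layering, and a \emph{surplus edge} otherwise. Each vertex has at most one tree edge to an earlier vertex, so the tree edges form a forest. Write the number of surplus edges in a block as $\kappa\sqrt{dsr}$. The block is \emph{dense} if it is heavy and $\kappa>\kappa_0$.

We first dispose of the light pairs.

\begin{lemma}\label{lem_light}
With probability $1-e^{-\Omega(n)}$ the following holds for every layering. If $\xi$ is supported on the layering, $|\xi|\leq1$, and $|\xi_v|\leq2^{-i/2}$ for all $i$ and $v\in V_i$, then
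\[
\Bigl|\sum_{\{u,v\}\text{ light}}W_{uv}\xi_u\xi_v\Bigr|\leq\frac\eps{10}.
\]
\end{lemma}

\begin{proof}
The sum is affine in each coordinate. We can thus round the coordinates one at a time to adjacent multiples of $n^{-1/2}$ without decreasing its absolute value. It therefore suffices to treat $\xi\in\mathcal N_{4\delta}$ with $|\xi_v|\leq2^{1-i/2}$ on $V_i$.

Fix the layers and such a $\xi$. Let $\beta=\min\{1/(4\omega_0),\eps/260\}$. Put $a_{uv}=\pm\beta n\xi_u\xi_v/\sqrt d$ on light pairs, with a common sign, and $a_{uv}=0$ elsewhere. Then $|a_{uv}|\leq4\beta\omega_0\leq1$ and $p\sum(a_{uv}^2/2+|a_{uv}|^3)\leq13\beta^2n$. By Proposition \ref{prop_mgf} with $x=\sqrt n\,\xi$ and Markov's inequality, the bound fails with probability at most
\[
2\exp\bigl(-\beta\eps n/10+13\beta^2n+o(n)\bigr)\leq e^{-\beta\eps n/30}.
\]
The sum depends on the layering only through its layers, which can be chosen in at most $\prod_i(en/2^i)^{2^i}=e^{O(\delta\log(1/\delta)n)}$ ways. Since $\beta$ does not depend on $\delta$, Fact \ref{fact_net} and a union bound finish the proof.
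\end{proof}

Next we show that $\kappa$ decays geometrically away from three critical scales. Put $\chi(u)=\min\{u,1/u\}^{1/2}$.

\begin{lemma}\label{lem_envelope}
With probability at least $1-p^{\tau d}$, every heavy block of every layering satisfies $\kappa\leq C\max\{\chi(\rho),\chi(\zeta),\chi(\omega)\}$.
\end{lemma}

\begin{proof}
Let $U,R$ be sets of sizes $1\leq s\leq r\leq n/8$, and let $m$ be the number of edges of $G$ with one end in $U$ and the other in $R$. Then $m\leq\min\{ds,sr\}$, and Lemma \ref{lem_switch} gives $\P(m\geq k)\leq\binom{sr}k(2p)^k\leq(6psr/k)^k$ for all $k\geq1$. Hence the inequality
\begin{equation}\label{eq_discrepancy}
m\log\frac m{6psr}\leq4r\log\frac{en}r+\tau d\log\frac1p
\end{equation}
fails with probability at most $(en/r)^{-4r}p^{\tau d}$. For each $r$ there are at most $r(en/r)^{2r}$ pairs $(U,R)$, and $\sum_rre^{-2r}<1$. So \eqref{eq_discrepancy} holds for all pairs with probability at least $1-p^{\tau d}$.

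Apply this to the two layers of a heavy block, and write $m=\bar\kappa\sqrt{dsr}$. Then $\kappa\leq\bar\kappa\leq\min\{\rho,\zeta\}$. We may assume that $\bar\kappa>7\chi(\omega)=7\omega^{-1/2}$, so that $m/(6psr)\geq\bar\kappa\omega/7\geq\sqrt\omega$. By \eqref{eq_identities} and \eqref{eq_discrepancy},
\[
\bar\kappa\rho\log\omega\leq16\log(e\omega\rho)\qquad\text{or}\qquad\bar\kappa\zeta\log\omega\leq4\tau\log(\omega\zeta).
\]
Note that $\log\omega\geq1$. In the first case, either $\rho<1$ and $\bar\kappa\leq\rho\leq\chi(\rho)$, or $\rho\geq1$ and $\bar\kappa\leq16(2+\log\rho)/\rho\leq32\chi(\rho)$. In the second case, either $\zeta<1$ and $\bar\kappa\leq\chi(\zeta)$, or $\zeta\geq1$ and $\bar\kappa\leq4\tau(1+\log\zeta)/\zeta\leq8\tau\chi(\zeta)$.
\end{proof}

At the scale $\rho\asymp1$ a block may contain many tree edges. The following expansion estimate shows that it contains few surplus edges, unless $s$ is bounded.

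\begin{lemma}\label{lem_expansion}
For every $\eta\in(0,1)$ there are $u_0\geq1$ and $\delta_0>0$ such that, with probability at least $1-p^{\tau d}$, every set $U$ with $u_0\leq|U|\leq\delta_0/p$ satisfies
\[
\sum_{v\notin U}\max\{|N(v)\cap U|-1,0\}<\eta d|U|.
\]
\end{lemma}

\begin{proof}
Take $\delta_0=e^{-40/\eta}$ and $u_0=\lceil8\tau/\eta\rceil$. Suppose that a set $U$ of size $u$ violates the inequality, and put $m=\lceil\eta du\rceil$. Then, for some $k$, there are $m+k\leq du$ edges between $U$ and a set of $k$ vertices outside $U$. By Lemma \ref{lem_switch}, such a configuration exists with probability at most
\[
\binom nu\sum_k\binom nk\binom{uk}{m+k}(2p)^{m+k}\leq\Bigl(\frac{en}u\Bigr)^u\sum_k\frac{n^k}{k!}(6pu)^{m+k}\leq\Bigl(\frac{en}u\Bigr)^ue^{6npu}(6pu)^m.
\]
We have $en/u\leq e^d/(pu)$, $6np\leq7d$ and $6^m\leq e^{2du}$. So this is at most
\[
e^{10du}(pu)^{\eta du-u}\leq(pu)^{\eta du/4}.
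\]
The function $u\log(1/(pu))$ has derivative at least $1$ in our range. The sum of these bounds over $u$ is therefore at most $2(pu_0)^{\eta du_0/4}\leq p^{\tau d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cores}]
Put $D=(C/\kappa_0)^2$. Assume the conclusions of Lemmas \ref{lem_light} and \ref{lem_envelope}, and that of Lemma \ref{lem_expansion} with $\eta=\kappa_0/(2D)$. We may suppose that $5D^2\delta\leq\delta_0$. Let $L_0=D^2u_0^2$ and $L=\lceil\max\{2L_0,\tau/\kappa_0^2\}\rceil$.

\begin{claim}\label{claim_small}
Every dense block satisfies $sr\leq L_0d$ and contains more than $\kappa_0^2d$ surplus edges.
\end{claim}

\begin{proof}
Since $\kappa_0<\kappa\leq\zeta$, the block has $\kappa\zeta d>\kappa_0^2d$ surplus edges. By Lemma \ref{lem_envelope}, one of $\rho,\zeta,\omega$ lies in $(1/D,D)$. It is not $\omega$, because $\omega_0\geq D$. If it is $\zeta$, then $sr\leq D^2d$.

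Suppose that it is $\rho$. Then $r=ds/\rho^2>s$, so $V_j$ is disjoint from $U=V_0\cup\dots\cup V_i$. Also $s\leq|U|<2s$ and $p|U|\leq2\rho^2r/(n-1)\leq\delta_0$. If $v\in V_j$ lies on a surplus edge of the block, then its first neighbour also lies in $U$. Hence the sum in Lemma \ref{lem_expansion} is at least $\kappa ds/\rho>\eta d|U|$. This forces $s<u_0$, and so $sr=ds^2/\rho^2\leq L_0d$.
\end{proof}

Suppose first that, in some layering, the dense blocks contain more than $\tau d$ surplus edges. By Claim \ref{claim_small}, we can select at most $L$ dense blocks that contain at least $\tau d$ surplus edges. Let $R$ be the set of later endpoints of these edges. Let $F$ consist of these edges and of the tree edges joining each vertex of $R$ to its first neighbour. Then $e(F)\geq\tau d+|R|$. The graph $F$ is covered by the boxes $(V_0\cup\dots\cup V_i)\times V_j$ of the selected blocks, so it is an $L$-core. These blocks have $s\leq\sqrt{L_0d}$, so each vertex of $F$ outside $R$ is among the first $2\sqrt{L_0d}$ vertices of the layering. Thus $e(F)-v(F)\geq\tau d-L\sqrt d$.

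Now suppose that there is no such layering. We show that $G$ is tame. Given $\psi$, list the vertices in nonincreasing order of $\psi_v$. The first $2^{\ell+1}-1$ of them form a layering that contains $\supp\psi$. Put $\alpha_i=2^{i/2}\max_{v\in V_i}\psi_v$. By monotonicity, $\alpha_i\leq1$ and $\sum_i\alpha_i^2\leq2$.

Let $\Gamma$ consist of the tree edges in heavy blocks and the surplus edges in dense blocks, restricted to $\supp\psi$. Then $\ex(\Gamma)\leq\tau d$. For $\xi\preceq\psi$, the difference $\xi^\T W\xi-\xi^\T A_\Gamma\xi/\sqrt d$ has three sources: the light pairs, the surplus edges of heavy blocks that are not dense, and the centring of the heavy pairs. On the block $(i,j)$ we have $|\xi_u\xi_v|\leq\alpha_i\alpha_j/\sqrt{sr}$ and $p\sqrt{sr/d}\leq2/\omega$. Therefore
\[
\bigl|\xi^\T W\xi-\xi^\T A_\Gamma\xi/\sqrt d\bigr|\leq\frac\eps5+\sum_{(i,j)\text{ heavy}}c_{ij}(\alpha_i^2+\alpha_j^2),\qquad c_{ij}=\min\{\kappa,\kappa_0\}+\frac2\omega.
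\]
By Lemma \ref{lem_envelope},
\[
c_{ij}\leq\sqrt{C\kappa_0}\bigl(\sqrt{\chi(\rho)}+\sqrt{\chi(\zeta)}+\sqrt{\chi(\omega)}\bigr)+2\chi(\omega)/\sqrt{\omega_0}.
\]
When one index is fixed and the other varies, each of $\rho,\zeta,\omega$ runs through a geometric progression with ratio $2^{\pm1/2}$. So all row and column sums of $(c_{ij})$ are at most an absolute constant times $\sqrt{C\kappa_0}+\omega_0^{-1/2}$. This is at most $\eps/5$ when $\kappa_0$ is small and $\omega_0$ is large. The difference is then at most $\eps/5+4\eps/5=\eps$.
\end{proof}

\section{Lower bounds}\label{sec_lower}

Here we plant disjoint cliques, or one balanced complete bipartite graph, to prove the following half of Theorem \ref{thm_main}.

\begin{thm}\label{thm_lower}
The events in parts (i) and (ii) of Theorem \ref{thm_main} have probabilities at least $p^{(\sum_j\theta_j^2/2+o(1))d}$ and $p^{(\theta^2+o(1))d}$, respectively.
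\end{thm}

We first show that a graph on $O(\sqrt d)$ vertices can be planted with a negligible effect on the rest of the adjacency matrix.

\begin{lemma}\label{lem_plant}
Let $F$ be a graph on a set $S\subseteq[n]$ of size $O(\sqrt d)$, and let $\mathcal A$ be a family of $d$-regular graphs on $[n]$. With probability at least $(p/20)^{e(F)}\P(G\in\mathcal A)$, there is $G'\in\mathcal A$ such that
\[
\|A-A_{G'}-A_{F\setminus G'}\|=O(d^{1/4}).
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the edges of $F$, and let $D\geq16m/d$ be a positive integer constant. We construct families $\mathcal A=\mathcal A_0,\dots,\mathcal A_m$. Each member of $\mathcal A_i$ contains $e_1,\dots,e_i$ and comes with one fixed history, namely a sequence of at most $i$ switchings that leads to it from $\mathcal A$. Each switching involves at most four vertices outside $S$.

Let $e_{i+1}=uv$. We put into $\mathcal A_{i+1}$ the members of $\mathcal A_i$ that contain $uv$, and all graphs obtained from the other members as follows. Let $Y$ consist of $S$ and of the vertices already involved in $D$ switchings of the history. Then $|Y|\leq|S|+4m/D\leq d/2$. Choose $x\in N(u)\setminus Y$ and $y\in N(v)\setminus Y$, possibly equal, and an oriented edge $ab$ that avoids $Y\cup N[x]\cup N[y]$. Replace $ux,vy,ab$ by $uv,xa,yb$.

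The result is a simple $d$-regular graph. There are at least $(d/2)^2(nd/2)$ choices, and each result arises in at most $(nd)^2$ ways. Considering the larger of the two kinds of members of $\mathcal A_i$ gives $|\mathcal A_{i+1}|\geq\frac d{16n}|\mathcal A_i|\geq\frac p{20}|\mathcal A_i|$.

Suppose that $G\in\mathcal A_m$ and that its history starts at $G'$. The matrix $A-A_{G'}-A_{F\setminus G'}$ has entries in $\{0,\pm1\}$ and vanishes on $S\times S$. A row indexed by $S$ has at most $|S|$ nonzero entries, and any other row has at most $4D$. Its norm is therefore at most $\sqrt{4D|S|}+4D$.
\end{proof}

\begin{lemma}\label{lem_isotropic}
Let $f$ be bounded and continuous. Let $y,y'$ be deterministic unit vectors, each with $O(\sqrt d)$ nonzero entries, all of size $O(d^{-1/4})$. Then $y^\T f(W)y'-\langle y,y'\rangle\int f\,d\msc\to0$ in probability.
\end{lemma}

\begin{proof}
The rows of $f(W)$ have bounded norm, so by symmetry $\E f(W)_{uv}^2=O(1/n)$ for $u\neq v$. The off-diagonal terms thus contribute $O(\sqrt{d/n})$ in expected absolute value. Given the isomorphism type of $G$, the diagonal of $f(W)$ is a uniformly random ordering of bounded numbers. So $\sum_uy_uy'_uf(W)_{uu}$ has conditional mean $\langle y,y'\rangle\frac1n\tr f(W)$ and conditional variance $O(\sum_u(y_uy'_u)^2)=o(1)$. Now apply Lemma \ref{lem_sc}.
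\end{proof}

What remains is the usual calculation for outliers of finite rank perturbations, which goes back to Baik, Ben Arous and P\'ech\'e \cite{BBP}.

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Fix $\gamma>0$. For (i), let $\sigma=1$ and let $F$ be a disjoint union of cliques of orders $\lceil(\theta_j+\gamma)\sqrt d\rceil$. Let $y_j$ be their normalised indicator vectors, and put $P=\sum_j(\theta_j+\gamma)y_jy_j^\T$.

For (ii), let $\sigma=-1$, $k=1$ and $\theta_1=\theta$. Let $F$ be complete bipartite with sides $S_1,S_2$ of size $\lceil(\theta+\gamma)\sqrt d\rceil$. Let $y_1$ and $y_2$ be the normalisations of $\mathbf 1_{S_1}-\mathbf 1_{S_2}$ and $\mathbf 1_{S_1}+\mathbf 1_{S_2}$, and put $P=(\theta+\gamma)(y_1y_1^\T-y_2y_2^\T)$. In both cases $\|\sigma A_F/\sqrt d-P\|=o(1)$.

Fix $j\in[k]$. For a unit vector $y$ in the span of $y_1,\dots,y_j$, put $g=f_{\theta_j}(\sigma W)y$, so that $|g|=O(1)$. Note that $(\theta_j+1/\theta_j-u)f_{\theta_j}(u)=\theta_j$ on $[-2,2]$. By Lemma \ref{lem_isotropic} and \eqref{eq_integrals}, with high probability and uniformly in $y$,
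\[
\langle g,y_i\rangle=\langle y,y_i\rangle+o(1)\ \text{ for all }i,\qquad g^\T(\theta_j+1/\theta_j-\sigma W)g=\theta_j+o(1).
\]
Hence $g^\T(\sigma W+P-\theta_j-1/\theta_j)g\geq\gamma-o(1)$. By the Courant--Fischer theorem, there is a constant $c>0$ such that, with high probability,
\begin{equation}\label{eq_bbp}
\lambda_j(\sigma W+P)\geq\theta_j+1/\theta_j+c\qquad\text{for all }j\in[k].
\end{equation}

Let $\mathcal A$ consist of the $d$-regular graphs that satisfy \eqref{eq_bbp} and contain at most $\sqrt p\,d$ edges of $F$. As $\E\,e(F\cap G)=O(pd)$, we have $\P(G\in\mathcal A)\to1$. Also $\|A_{F\cap G'}\|=o(\sqrt d)$ for $G'\in\mathcal A$. By Lemma \ref{lem_plant} and Weyl's inequality, with probability at least $p^{(1+o(1))e(F)}$ we have $\lambda_j(\sigma W)\geq\theta_j+1/\theta_j+c/2$ for all $j\in[k]$. This implies the required event. Letting $\gamma\to0$ completes the proof.
\end{proof}

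\section{Counting the cores}\label{sec_count}

We now bound the probability of the second alternative in Theorem \ref{thm_cores}. As in \cite{CA}, the only significant contribution to the number of cores is the choice of the vertex set.

\begin{lemma}\label{lem_count}
Fix $L$. The number of $L$-cores with $v$ vertices is at most $e^{O(d)}\binom nv$. Consequently, for every $m\geq0$,
\[
\P\bigl(G\text{ contains an $L$-core $F$ with }e(F)-v(F)\geq m\bigr)\leq e^{O(d)}p^m.
\]
\end{lemma}

\begin{proof}
An $L$-core has at most $L^2d$ edges, so $v\leq2L^2d$. We may take the sides of its boxes to be subsets of its vertex set. Given the vertex set, there are then at most $2^{2Lv}$ choices for the boxes and at most $2^{L^2d}$ choices for the edges. This proves the first assertion.

By Lemma \ref{lem_switch}, a given $L$-core with at least $v+m$ edges appears with probability at most $2^{L^2d}p^{v+m}$. The second assertion follows from $\sum_v\binom nvp^v\leq e^{np}=e^{O(d)}$.
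\end{proof}

Since $p\to0$, we have $e^{O(d)}=p^{-o(d)}$. Theorem \ref{thm_cores} and Lemma \ref{lem_count} therefore give the following.

\begin{cor}\label{cor_tame}
For all $\tau>0$ and $\eps\in(0,1)$ there is $\delta>0$ such that $G$ is $(\tau,\eps,\delta)$-tame with probability at least $1-p^{(\tau-o(1))d}$.
\end{cor}

\section{Upper bounds}\label{sec_upper}

The main result of this section bounds the outliers of $W$ by the eigenvalues of a nonnegative matrix of small Frobenius norm.

\begin{definition}
A witness is a matrix of the form
\[
M=\frac1{\sqrt d}\begin{pmatrix}A_H&B\\B^\T&0\end{pmatrix},
\]
where $H$ is a subgraph of $G$, the matrix $A_H$ is indexed by $V(H)$, and $B$ has nonnegative entries.
\end{definition}

\begin{thm}\label{thm_upper}
Fix $\tau,\eps>0$ and $\theta_1,\dots,\theta_k>1$. With probability at least $1-p^{(\tau-o(1))d}$, the following holds for both $\sigma\in\{1,-1\}$. If $\lambda_j(\sigma W)\geq\theta_j+1/\theta_j+\eps$ for all $j\in[k]$, then there is a witness $M$ such that
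\[
\|M\|_F^2\leq2\tau+o(1)\qquad\text{and}\qquad\lambda_j(\sigma M)>\theta_j\ \text{ for all }j\in[k].
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}, assuming Theorem \ref{thm_upper}]
By Theorem \ref{thm_lower}, we only need upper bounds on the probabilities. For (i), choose $1<\theta'_j<\theta_j$ and $0<\tau<\sum_j\theta_j'^2/2$, and apply Theorem \ref{thm_upper} to the $\theta_j'$ with $\sigma=1$ and a small $\eps$. The resulting witness would satisfy $\sum_j\theta_j'^2\leq\|M\|_F^2\leq2\tau+o(1)$, which is impossible. So the event in (i) has probability at most $p^{(\tau-o(1))d}$.

For (ii), choose $1<\theta'<\theta$ and $0<\tau<\theta'^2$, and take $\sigma=-1$. The witness would have an eigenvalue below $-\theta'$. As it is nonnegative, the Perron--Frobenius theorem would give another eigenvalue above $\theta'$. Then $2\theta'^2\leq2\tau+o(1)$, which is again impossible. In both cases $\tau$ can be taken arbitrarily close to the claimed limit.
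\end{proof}

We treat the small and the large coordinates of an eigenvector separately, and then combine the two estimates.

\subsection{The delocalised part}

The following proposition gives a sharp bound for a flat vector $z$, together with its interaction with a sparse vector $w$ whose entries may be $\sqrt d$ times larger.

\begin{prop}\label{prop_flat}
For all $\theta>1$, $\eps>0$ and $K\geq1$ there is $\delta>0$ such that the following holds with probability $1-e^{-\Omega(n)}$. For both $\sigma\in\{1,-1\}$ and all $z,w\in\R^n$ with
\[
|z|,|w|\leq1,\qquad\|z\|_\infty^2\leq K/n,\qquad\|w\|_\infty^2\leq Kd/n,\qquad|\supp w|\leq\delta n,
\]
we have
\[
\sigma(z^\T Wz+2z^\T Ww)\leq(\theta+1/\theta)|z|^2+|w|^2/\theta+\eps.
\]
\end{prop}

\begin{proof}
Proposition \ref{prop_mgf} and Lemma \ref{lem_sc} apply equally to $-W$, so we take $\sigma=1$. Put $t=1/\theta$ and
\[
\Delta(z,w)=z^\T Wz+2z^\T Ww-(t+1/t)|z|^2-t|w|^2.
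\]
Until the last sentence of the proof, implicit constants depend only on $\theta$ and $K$. Let $s>0$ be a small constant and put $R=s^{-1/4}$. Using Fact \ref{fact_net}, choose $\delta\leq s^6$ with $|\mathcal N_\delta|\leq e^{s^2n}$.

Let $\mathcal N$ be the set of $w\in\mathcal N_\delta$ with $\|w\|_\infty\leq2\sqrt{Kd/n}$. Given $z$ and $w$ as in the statement, round each nonzero coordinate of $w$ to an adjacent multiple of $n^{-1/2}$, in a direction that does not decrease $z^\T Ww$. The new vector lies in $\mathcal N$ and is within distance $\sqrt\delta$ of $w$, so $\Delta$ decreases by at most $3s^3$. It thus suffices to prove that $\Delta(z,w)\leq O(s^{1/4})$ for all $w\in\mathcal N$ and all admissible $z$.

For $w\in\mathcal N$, put $b=\sqrt{sn}\,w$. Then $|b|^2\leq4sn$, $\|b\|_\infty\leq2\sqrt{sKd}$ and $\|b\|_1\leq2s^3n$. Define
\[
\Psi(x)=\frac t2(x^\T Wx+2x^\T Wb)-\frac{t^2}{4n}\bigl(|x|^4+2|x|^2|b|^2\bigr)-\frac{|x|^2}2
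\]
and
\[
Z_w=(2\pi)^{-n/2}\int_{\mathcal D}e^{\Psi(x)}\,dx,\qquad\mathcal D=\{x\in\R^n:\|x\|_\infty\leq2R,\ |x|^2\leq4n\}.
\]

\begin{claim}\label{claim_annealed}
For every $w\in\mathcal N$ we have $\E Z_w\leq\exp(O(s^{5/4}n))$.
\end{claim}

\begin{proof}
Fix $x\in\mathcal D$. The first term of $\Psi(x)$ equals $\sqrt d\sum_{u<v}a_{uv}W_{uv}$, where
\[
a_{uv}=t(x_ux_v+x_ub_v+x_vb_u)/\sqrt d.
\]
We have $|a_{uv}|\leq4R^2/\sqrt d+8R\sqrt{sK}\leq1$ and $|a_{uv}|\leq(|x_u|+|b_u|)(|x_v|+|b_v|)/\sqrt d$, so Proposition \ref{prop_mgf} applies. Since $|\langle x,b\rangle|\leq2R\|b\|_1=O(s^2n)$,
\begin{align*}
\frac p2\sum_{u<v}a_{uv}^2&\leq\frac{t^2}{4(n-1)}\bigl(|x|^4+2|x|^2|b|^2+4|x|^2\langle x,b\rangle+2\langle x,b\rangle^2\bigr)\\
&\leq\frac{t^2}{4n}\bigl(|x|^4+2|x|^2|b|^2\bigr)+O(s^2n).
\end{align*}
Moreover,
\[
p\sum_{u<v}|a_{uv}|^3=O\Bigl(\frac{R^2|x|^4+R\|b\|_\infty|x|^2|b|^2}{n\sqrt d}\Bigr)=o(n)+O(s^{5/4}n).
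\]
Thus $\E e^{\Psi(x)}\leq\exp(-|x|^2/2+O(s^{5/4}n))$, and we integrate over $x$.
\end{proof}

Let $\Sigma=f_\theta(W)$. Let $\mathcal E$ be the event that $\tr\Sigma$, $\tr(W\Sigma)$ and $\log\det\Sigma$ are within $s^2n/2$ of $n$, $tn$ and $-t^2n/2$, respectively.

\begin{claim}\label{claim_quenched}
On $\mathcal E$, for all $w\in\mathcal N$ and all admissible $z$,
\[
\log Z_w\geq\frac{stn}2\Delta(z,w)-O(s^2n).
\]
\end{claim}

\begin{proof}
Put $h=\sqrt{sn}\,z$. Let $\Lambda$ be the set of $g\in\R^n$ such that $\|g\|_\infty\leq R$ and
\begin{equation}\label{eq_Lambda}
\begin{gathered}
|\langle g,h\rangle|\leq sn,\qquad\bigl||g|^2-n\bigr|\leq s^2n,\\
|g^\T Wg-tn|\leq s^2n,\qquad|g^\T\Sigma^{-1}g-n|\leq s^2n.
\end{gathered}
\end{equation}
Then $\Lambda=-\Lambda$ and $h+\Lambda\subseteq\mathcal D$.

To bound the volume of $\Lambda$, let $g$ be a centred Gaussian vector with covariance $\Sigma$. The variable $\langle g,h\rangle$ has variance $O(sn)$. The other three quantities in \eqref{eq_Lambda} are quadratic forms in a standard Gaussian vector. Their matrices are $\Sigma$, $W\Sigma$ and the identity, all of norm $O(1)$. By $\mathcal E$ and Bernstein's inequality, \eqref{eq_Lambda} fails with probability $e^{-\Omega(s^4n)}$. On the other hand, \v Sid\'ak's inequality \cite{Sid} gives
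\[
\P(\|g\|_\infty\leq R)\geq\prod_v\P(|g_v|\leq R)\geq\bigl(1-2e^{-\Omega(R^2)}\bigr)^n\geq e^{-s^5n}.
\]
For small $s$ we therefore have $\P(g\in\Lambda)\geq e^{-s^2n}$. The density of $g$ on $\Lambda$ is at most $(2\pi)^{-n/2}\exp(t^2n/4-n/2+s^2n)$. Hence
\begin{equation}\label{eq_volume}
(2\pi)^{-n/2}\operatorname{vol}(\Lambda)\geq\exp\bigl(n/2-t^2n/4-2s^2n\bigr).
\end{equation}

For $g\in\Lambda$, the terms that are odd in $g$ cancel in the average of $\Psi(h+g)$ and $\Psi(h-g)$. By \eqref{eq_Lambda}, this average is
\begin{align*}
&\frac{t^2n}2+\frac{stn}2(z^\T Wz+2z^\T Ww)-\frac{t^2n}4\bigl(1+2s|z|^2+2s|w|^2\bigr)-\frac n2\bigl(1+s|z|^2\bigr)+O(s^2n)\\
&\qquad=\frac{t^2n}4-\frac n2+\frac{stn}2\Delta(z,w)+O(s^2n).
\end{align*}
Restrict the integral defining $Z_w$ to $h+\Lambda$. The claim then follows from the convexity of the exponential function and \eqref{eq_volume}.
\end{proof}

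By Claim \ref{claim_annealed}, Markov's inequality and a union bound, with probability at least $1-e^{-s^2n}$ we have $\log Z_w\leq O(s^{5/4}n)$ for all $w\in\mathcal N$. By Lemma \ref{lem_sc} and \eqref{eq_integrals}, the event $\mathcal E$ has probability at least $1-e^{-n}$. When both events hold, Claim \ref{claim_quenched} gives $\Delta(z,w)\leq O(s^{1/4})$. Choosing $s$ small in terms of $\eps$ completes the proof.
\end{proof}

\subsection{The localised part}

For a graph $\Gamma$, a sign $\sigma$ and $\theta>1$, define
\[
Q_\Gamma(x)=\frac{\sigma x^\T A_\Gamma x}{\sqrt d}-\sum_{v\in V(\Gamma)}\Bigl(\theta+\frac{\deg_\Gamma(v)}{\theta d}\Bigr)x_v^2.
\]
Up to scaling and a negligible diagonal term, this is the quadratic form in the Ihara--Bass formula \cite{Bas}. The next lemma is our extremal estimate. It is in terms of the excess, rather than the number of edges, so that it matches the cost in Lemma \ref{lem_count}.

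\begin{lemma}\label{lem_extremal}
Fix $\tau>0$, and let $\Gamma\subseteq G$ satisfy $\ex(\Gamma)\leq\tau d$. There is a witness $M$ with $\|M\|_F^2\leq2\tau+O(d^{-1/4})$ and with the following property. For every $\theta>1$ and every sign $\sigma$, there is a linear map $x\mapsto\hat x$ such that $|\hat x|^2\leq(1+\|M\|^2)|x|^2$ and
\[
Q_\Gamma(x)\leq\hat x^\T(\sigma M-\theta)\hat x+d^{-1/4}|x|^2\qquad\text{for all }x\in\R^n.
\]
\end{lemma}

\begin{proof}
With $\mu=\theta\sqrt d$, we have
\begin{equation}\label{eq_Q}
\sqrt d\,Q_\Gamma(x)=\sum_{uv\in E(\Gamma)}\Bigl(2\sigma x_ux_v-\frac{x_u^2+x_v^2}\mu\Bigr)-\mu\sum_{v\in V(\Gamma)}x_v^2.
\end{equation}
Since $2\sigma x_ux_v\leq x_u^2/\mu+\mu x_v^2$, deleting a vertex $v$ of degree at most one does not decrease this expression. So we may assume that all degrees are at least two; the graph, and then $M$, may be empty. Let $S$ be the set of vertices of degree greater than $d^{1/4}$, and let $H=\Gamma[S]$. As $\sum_v(\deg_\Gamma(v)-2)\leq2\tau d$, we have $|S|=O(d^{3/4})$. The edges that avoid $S$ contribute at most $d^{1/4}|x|^2$ to \eqref{eq_Q}.

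Let $R$ be the set of vertices outside $S$ with a neighbour in $S$. For $v\in R$, let $S_v$ be the set of these neighbours, and put $k_v=|S_v|$ and $y_v=\sum_{u\in S_v}x_u$. Completing the square and using the Cauchy--Schwarz inequality, we get
\[
2\sigma x_vy_v-\mu x_v^2-\frac1\mu\sum_{u\in S_v}x_u^2\leq\Bigl(1-\frac1{k_v}\Bigr)\frac{y_v^2}\mu.
\]
Let $B$ be the $S\times R$ matrix with $B_{uv}=\sqrt{1-1/k_v}$ for $u\in S_v$ and $B_{uv}=0$ otherwise. Then
\[
\sqrt d\,Q_\Gamma(x)\leq\sigma x_S^\T A_Hx_S+|B^\T x_S|^2/\mu-\mu|x_S|^2+d^{1/4}|x|^2.
\]
Let $M$ be the witness formed from $H$ and $B$, and put $\hat x=(x_S,\sigma B^\T x_S/\mu)$. The first three terms on the right add up to $\sqrt d\,\hat x^\T(\sigma M-\theta)\hat x$, and the bound on $|\hat x|$ is immediate.

Finally, the edges that meet $S$ form a graph with $e(H)+\sum_{v\in R}k_v$ edges on $|S|+|R|$ vertices. Therefore
\[
\frac d2\|M\|_F^2=e(H)+\sum_{v\in R}(k_v-1)\leq\tau d+|S|.\qedhere
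\]
\end{proof}

\subsection{Combining the two parts}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Let $\eta\in(0,1/10)$ be a small constant and let $m=\lceil\eta^{-2}\rceil$. We define constants $1=K_1<\dots<K_{m+1}$ recursively. Given $K_i$, put $K_i'=K_i/\eta^2$. Choose $\delta_i$ small enough for Corollary \ref{cor_tame} with parameters $(\tau,\eta)$, and for Proposition \ref{prop_flat} with parameters $(\theta_j,\eta,K_i')$ for every $j$. Then put $K_{i+1}=\max\{1/\delta_i,K_i'/\eta\}$. With probability at least $1-p^{(\tau-o(1))d}$, all these finitely many conclusions hold. We assume this from now on.

\begin{claim}\label{claim_reduction}
For every $\psi\in[0,\infty)^n$ with $|\psi|\leq1$, there is $\Gamma\subseteq G$ with $\ex(\Gamma)\leq\tau d$ such that, in the notation of Lemma \ref{lem_extremal},
\[
\sigma x^\T Wx-(\theta+1/\theta)|x|^2\leq\hat x^\T(\sigma M-\theta)\hat x+2\eta\|W\|+10\eta
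\]
for all $x\preceq\psi$, both signs $\sigma$, and all $\theta\in\{\theta_1,\dots,\theta_k\}$.
\end{claim}

\begin{proof}
By the pigeonhole principle, there is $i\in[m]$ such that the vertices with $K_i<n\psi_v^2\leq K_{i+1}$ contribute at most $\eta^2$ to $|\psi|^2$. Split $x=z+x_0+w+y$ according to whether $n\psi_v^2$ lies in
\[
[0,K_i],\qquad(K_i,K_{i+1}],\qquad(K_{i+1},K_i'd]\qquad\text{or}\qquad(K_i'd,\infty).
\]
Let $\psi'$ be the restriction of $\psi$ to the last two classes. Its support has size at most $n/K_{i+1}\leq\delta_in$. Let $\Gamma$ be the graph that tameness provides for $\psi'$, and put $\xi=w+y\preceq\psi'$.

Since $|x_0|\leq\eta$, removing $x_0$ changes $x^\T Wx$ by at most $2\eta\|W\|$. Each row of $W$ has $\ell^1$-norm at most $2\sqrt d$, and $|\supp y|\leq n/(K_i'd)$. Hence
\[
|z^\T Wy|\leq2\sqrt d\,\|z\|_\infty\|y\|_1\leq2\sqrt{K_i/K_i'}=2\eta.
\]
Applying Proposition \ref{prop_flat} to $z,w$ and tameness to $\xi$, we obtain
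\begin{equation}\label{eq_combine}
\sigma x^\T Wx\leq(\theta+1/\theta)|z|^2+|w|^2/\theta+\sigma\xi^\T A_\Gamma\xi/\sqrt d+2\eta\|W\|+6\eta.
\end{equation}
The graph $\Gamma$ has maximum degree at most $d$ and at most $n/K_{i+1}+\tau d$ edges. So
\[
\frac1d\sum_v\deg_\Gamma(v)\xi_v^2\leq|y|^2+\frac{2K_i'\,e(\Gamma)}n\leq|y|^2+3\eta.
\]
As $x$ and $\xi$ agree on $V(\Gamma)$, it follows that
\[
\sigma\xi^\T A_\Gamma\xi/\sqrt d\leq Q_\Gamma(x)+\theta|w|^2+(\theta+1/\theta)|y|^2+3\eta.
\]
Substituting this into \eqref{eq_combine} and applying Lemma \ref{lem_extremal} proves the claim.
\end{proof}

We first apply the claim to a unit vector $x$ with $|x^\T Wx|=\|W\|$, taking $\psi_v=|x_v|$. Since $\hat x^\T(\sigma M-\theta)\hat x\leq\|M\|(1+\|M\|^2)$, this gives $\|W\|\leq C_1$, where $C_1$ depends only on $\tau$ and $\theta_1$. We may therefore assume that $\eta$ was chosen with $(2C_1+10)\eta<\eps/k$.

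Now suppose that $\lambda_j(\sigma W)\geq\theta_j+1/\theta_j+\eps$ for all $j\in[k]$. Let $x^{(1)},\dots,x^{(k)}$ be corresponding orthonormal eigenvectors, and apply the claim with $\psi_v^2=\frac1k\sum_j(x^{(j)}_v)^2$. Let $x$ lie in the span of $x^{(1)},\dots,x^{(j)}$, with $|x|^2=1/k$. Then $x\preceq\psi$ by the Cauchy--Schwarz inequality, and hence
\[
\hat x^\T(\sigma M-\theta_j)\hat x\geq\eps/k-(2C_1+10)\eta>0.
\]
Thus the map $x\mapsto\hat x$ is injective on this span, and $\sigma M-\theta_j$ is positive definite on its image. By the Courant--Fischer theorem, $\lambda_j(\sigma M)>\theta_j$.
\end{proof}

\section{The structure of the conditioned graph}\label{sec_structure}

In this section we prove Theorem \ref{thm_structure}. On the upper tail event, the witness nearly attains equality in $\lambda_1(M)\leq\|M\|_F$. It is therefore close to a matrix of rank one, and the following lemma turns this into a near-clique.

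\begin{lemma}\label{lem_rank_one}
Let $H$ be a graph, let $f\in[0,\infty)^{V(H)}$ and put $m=|f|^2>0$. If $\beta>0$ is sufficiently small and $\|A_H-ff^\T\|_F^2\leq\beta^3m^2$, then some set of $(1+O(\beta))m$ vertices spans at least $(1-O(\beta))m^2/2$ edges of $H$.
\end{lemma}

\begin{proof}
Give each vertex the probability $\pi(v)=f_v^2/m$. Call an ordered pair $(u,v)$ \emph{good} if $|(A_H)_{uv}-f_uf_v|<\beta f_uf_v$. A good pair is an edge and satisfies $f_uf_v=1+O(\beta)$. By the hypothesis, the other pairs have $(\pi\otimes\pi)$-measure at most $\beta$.

Choose $u$ such that $U=\{v:(u,v)\text{ is good}\}$ has $\pi(U)\geq1-\beta$. On $U$, the vector $f$ is constant up to a factor $1+O(\beta)$. Since $U\times U$ contains a good pair, we have $f_v=1+O(\beta)$ for all $v\in U$. Hence $|U|=(1+O(\beta))m$, and all but $O(\beta m^2)$ pairs in $U\times U$ are good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
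Let $\gamma>0$ be small. Apply Theorem \ref{thm_upper} with $k=1$, $\theta_1=\theta-\gamma$, $\tau=\theta^2/2+\gamma$ and a sufficiently small $\eps$. By Theorem \ref{thm_lower}, the exceptional probability $p^{(\tau-o(1))d}$ is negligible compared with the probability that $\lambda_2\geq(\theta+1/\theta)\sqrt d$. So, with conditional probability $1-o(1)$, there is a witness $M$, built from some $H\subseteq G$, such that
\[
\lambda:=\lambda_1(M)>\theta-\gamma\qquad\text{and}\qquad\|M\|_F^2\leq\theta^2+3\gamma.
\]
In particular, $\lambda=\theta+O(\gamma)$. Let $y$ be a nonnegative unit eigenvector for $\lambda$. Then
\[
\|M-\lambda yy^\T\|_F^2=\|M\|_F^2-\lambda^2=O(\gamma).
\]
Write $y=(y',y'')$, where $y'$ is indexed by $V(H)$. The zero block of $M$ shows that $|y''|^4=O(\gamma)$. Thus $f=d^{1/4}\sqrt\lambda\,y'$ satisfies
\[
|f|^2=\bigl(\theta+O(\sqrt\gamma)\bigr)\sqrt d\qquad\text{and}\qquad\|A_H-ff^\T\|_F^2=O(\gamma d).
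\]
Lemma \ref{lem_rank_one}, with $\beta=O(\gamma^{1/3})$, gives the required set once $\gamma$ is small in terms of $\eta$ and $\theta$.
\end{proof}

\end{document}
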